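\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Yule's ``nonsense correlation'' for Gaussian diffusions:\\ the exact law and the exact rate of the moment approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1926, Yule observed that the empirical correlation $\rho$ of two independent random walks is often far from zero. Ernst, Rogers and Zhou computed the moments of its limit law up to order 16. They approximated the density $f$ by the polynomial $\hat f_k$ which matches the first $k$ moments, and examined its convergence numerically. Pillai recently found $f$ exactly, by an argument which needs the two paths to share a covariance. We remove this symmetry and settle the question of convergence. For every two-dimensional linear stochastic differential equation with bounded measurable coefficients and uniformly non-degenerate noise, we give a formula for the law of $\rho$, prove that $f$ is analytic on $(-1,1)$, find the exponential order of both tails, and show that
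\[
\|f-\hat f_k\|_\infty=\exp\{-(1+o(1))\sqrt{2bk}\,\}.
\]
The constant $b$ is given by a variational formula, and no polynomial of degree $k$ achieves a better exponent. The theorem also covers Brownian bridges and, with other powers of $k$, fractional and integrated Brownian motions. For two independent Wiener processes $b=\pi$, and we find an asymptotic equivalent of the $L^2$ error.
\end{abstract}

\section{Introduction}

What do the first $k$ moments of an empirical correlation tell us about its law? Yule \cite{yule} found by experiment that the correlation of two independent random walks is widely spread over $[-1,1]$. Phillips \cite{phillips} showed that it converges in law to the corresponding functional of two Wiener processes, and Ernst, Shepp and Wyner \cite{esw} found the variance of the limit. Finite Gaussian walks and long Ornstein-Uhlenbeck paths were studied in \cite{ehv} and \cite{dev}.

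Ernst, Rogers and Zhou \cite{erz} computed the Laplace transform of the underlying quadratic functionals for a general linear stochastic differential equation (SDE). In four examples they derived numerical moments from it and fitted polynomials to those moments. They supported the fit by numerical experiments, and left its rate of convergence undetermined.

The closest later work is that of Pillai \cite{pillai}. It gives the exact density for two centred Gaussian paths with a common covariance, either independent or mixed by a constant matrix. For Wiener paths it also gives the behaviour of the density at $\pm1$, and a different series whose error decreases faster than any power. The method rests on rotation invariance. That invariance is already lost for two Ornstein-Uhlenbeck processes with different rates, or for walks with a drift. Two questions therefore remain.
\begin{enumerate}[(i)]
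\item What is the law of the correlation for a general Gaussian diffusion?
\item Do the moment approximations of \cite{erz} converge, and at what rate?
\end{enumerate}

To state our answers we need some notation. For a process $(X_t)_{0\le t\le T}$ in $\R^2$, put
\[
Z_t=X_t-\frac1T\int_0^TX_s\,ds,\qquad Y=\int_0^TZ_tZ_t^\top dt,\qquad
\rho=\frac{Y_{12}}{\sqrt{Y_{11}Y_{22}}},
\]
and let $\phi(S)=E\exp\{-\frac12\tr(SY)\}$ for symmetric $2\times2$ matrices $S$. With $P_j$ the Legendre polynomials, the approximation of \cite{erz} to the density $f$ of $\rho$ is
\[
\hat f_k=\sum_{j=0}^k\bigl(j+\tfrac12\bigr)\,E[P_j(\rho)]\,P_j .
\]

Our contributions are the following, the most important first.
\begin{enumerate}
\item We find the exact exponential rate at which $\hat f_k\to f$, in every $L^q$ norm, and show that it is the best rate possible for polynomials (Theorem \ref{thm:rate}). The result covers every linear SDE of \cite{erz} with uniformly non-degenerate noise, with no symmetry or continuity assumed of the coefficients. It also covers all four examples of \cite{erz}.
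\item We express the law of $\rho$ through $\phi$ for an arbitrary pair of processes (Theorem \ref{thm:law}). For the Gaussian processes just mentioned, we prove that $f$ is analytic on $(-1,1)$ and identify both tail constants (Theorems \ref{thm:analytic} and \ref{thm:tail}).
\item In Yule's own case we show that $\|f-\hat f_k\|_2$ has exact order $k^{5/4}e^{-\sqrt{2\pi k}}$, and give an asymptotic equivalent (Theorem \ref{thm:wiener}).
\end{enumerate}

As in \cite{pillai}, we reach the law of $\rho$ by Abel inversion from probabilities involving a single quadratic form. In place of rotations we use the rescalings of $X_1$ and $X_2$, which leave $\rho$ itself unchanged. The use of steepest descent for expansions of functions with essential singularities is classical; see \cite{miller}. The main work here is to continue $f$ into the complex plane when no closed form is available.

\section{Quadratic functionals of Gaussian processes}\label{sec:quad}

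We write $c,C$ for positive constants which may change from line to line, and $\|\cdot\|$ for the $L^2$ norm of a function or the norm of an operator. For $n\in\R^2$ and an $\R^2$-valued function $x$, let $x_n=n\cdot x$.

Let $Z$ be a Gaussian element of $L^2([0,T];\R^2)$ with mean $x^\circ$ and covariance operator $K$. Let $V$ be its Cameron-Martin space, with inner product $\cE$. Our assumptions are these.
\begin{enumerate}
\item[(A1)] We have $x^\circ\in V$, and $c\,(K_0\oplus K_0)\le K\le C\,(K_0\oplus K_0)$ for some covariance operator $K_0$ on $L^2[0,T]$.
\item[(A2)] There is $\beta\in(0,1)$ such that, for each unit vector $n$, the eigenvalues of the covariance of $Z_n$ satisfy
\[
\lambda_j(n)\sim\Bigl(\frac{L(n)\sin\pi\beta}{\pi j}\Bigr)^{1/\beta}\qquad(j\to\infty)
\]
for some $L(n)>0$.
\end{enumerate}
By (A1), $V=V_0\oplus V_0$, where $V_0$ is the range of $K_0^{1/2}$, and $\cE$ is equivalent to the product inner product. Hence $2\times2$ matrices act boundedly on $V$. The $j$th eigenvalues of $K$ and $K_0$ have exact order $j^{-1/\beta}$.

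For a unit vector $m$, put
\[
\mu(m)=\min\{\cE(gm,gm):\ g\in V_0,\ \|g\|=1\}.
\]
The minimum is attained because $V$ embeds compactly in $L^2$, and $\mu$ is positive and continuous. The constants which govern our results are
\begin{equation}\label{eq:b}
b_\pm=\min_{|m|=1,\ \pm m_1m_2>0}\ \frac{L(m^\perp)\,\mu(m)^\beta}{2\,|m_1m_2|^{2\beta}},\qquad b=\min(b_+,b_-).
\end{equation}

We shall use Ky Fan's inequalities for singular values \cite[Chapter II]{gk}:
\[
s_{i+j-1}(G+G')\le s_i(G)+s_j(G'),\qquad s_{i+j-1}(GG')\le s_i(G)s_j(G').
\]
Applied to $n^\top K^{1/2}$, the first gives $\lambda_{i+j-1}(n)^{1/2}\le\lambda_i(n')^{1/2}+C|n-n'|j^{-1/(2\beta)}$. Taking $j$ to be a small multiple of $i$, we see that $L$ is continuous and that (A2) holds uniformly in $n$. If $\mathcal N(x)$ counts the $\lambda_j(n)$ exceeding $1/x$, it follows that
\begin{equation}\label{eq:weyl}
\sum_j\log(1+s\lambda_j(n))=\int_0^\infty\frac{s\,\mathcal N(x)\,dx}{x(x+s)}=L(n)s^\beta+o(|s|^\beta)
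\end{equation}
as $|s|\to\infty$, uniformly in $n$ and in $|\arg s|\le\pi-\delta$, for each $\delta>0$.

\begin{proposition}\label{prop:sde}
Let $X$ start from a fixed point and solve
\begin{equation}\label{eq:sde}
dX=\sigma\,dW+(BX+a)\,dt,
\end{equation}
where $\sigma,\sigma^{-1},B,a$ are bounded measurable functions of $t$. Then (A1) and (A2) hold with $\beta=\frac12$, and
\[
L(n)=\int_0^T|\sigma^\top n|\,dt,\qquad
\mu(m)=\min\int_0^T|\sigma^{-1}(\dot gm-gBm)|^2dt .
\]
The minimum is over $g\in H^1$ with $g(0)=0$ and $\int_0^T(g-\bar g)^2dt=1$, where $\bar g$ is the time average of $g$.
\end{proposition}

\begin{proof}
Let $\cI$ denote integration from $0$, and $\mathcal P$ subtraction of the time average. Then $K=GG^*$ with $G=\mathcal P\cI(I-B\cI)^{-1}\sigma$. The operator $(I-B\cI)^{-1}\sigma$ is bounded and invertible, and $EX\in H^1$. This gives (A1), with $K_0=\mathcal P\cI\cI^*\mathcal P$, and the formula for $\mu$.

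The operator $n^\top G$ differs from $\cI n^\top\sigma$ by a term of rank one and a term containing $\cI$ twice. The singular values of the difference are $O(j^{-2})$, so it does not affect (A2). The squared singular values of $\cI n^\top\sigma$ are the reciprocals of the eigenvalues of
\[
-y''=\lambda|\sigma^\top n|^2y,\qquad y'(0)=y(T)=0 .
\]
By Weyl's law for integrable weights \cite{am}, the $j$th of these eigenvalues is asymptotic to $(\pi j/\int_0^T|\sigma^\top n|\,dt)^2$.
\end{proof}

We now continue $\phi$ to complex matrices. Complexify $V$. For a complex symmetric $S$, define the trace class operator $A_S$ on $V$ by
\[
q_S(x,v):=\cE(x,v)+\int_0^Tv^*Sx\,dt=\cE((I+A_S)x,v),
\]
and let $D(S)=\det(I+A_S)$. The usual Gaussian computation gives, for $\Re S\ge0$,
\begin{equation}\label{eq:phi}
\phi(S)=D(S)^{-1/2}\exp\bigl\{\tfrac12\cE\bigl((I+A_S)^{-1}x^\circ-x^\circ,x^\circ\bigr)\bigr\}.
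\end{equation}
This formula continues $\phi$ holomorphically to the open star-shaped set
\[
\cU=\{S:\ D(\theta S)\neq0\ \text{for all }0\le\theta\le1\}.
\]

For a real matrix $N\ge0$, write $\|x\|_N^2=q_N(x,x)$. We call a matrix $\Delta$ \emph{$\varepsilon$-small for $N$} if $\Delta=N^{1/2}\Delta'N^{1/2}$ with $\|\Delta'\|\le\varepsilon$. We call $S$ \emph{$\kappa$-stable for $N$} if
\[
\|x\|_N\le\kappa\sup_{\|v\|_N\le1}|q_S(x,v)|\qquad\text{for all }x\in V.
\]

\begin{lemma}\label{lem:pert}
Let $S$ be $\kappa$-stable for $N$. Then $D(S)\ne0$ and $\|(I+A_S)^{-1}\|\le\kappa$. If $\Delta$ is $\varepsilon$-small for $N$ and $\varepsilon\kappa\le\frac12$, then $S+\Delta$ is $2\kappa$-stable for $N$, and
\[
\bigl|\log|D(S+\Delta)|-\log|D(S)|\bigr|\le C\kappa\varepsilon\|N\|^\beta .
\]
\end{lemma}

\begin{proof}
The operator $I+A_S$ is injective and $A_S$ is compact, so $I+A_S$ is invertible. With $Q=(I+A_N)^{1/2}\ge I$, stability says that $\|Q(I+A_S)^{-1}Q\|\le\kappa$. This proves the first claim. Since $|\int v^*\Delta x|\le\varepsilon\|x\|_N\|v\|_N$, every $S+\theta\Delta$ with $0\le\theta\le1$ is $2\kappa$-stable.

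The derivative in $\theta$ of $\log D(S+\theta\Delta)$ is $\tr\{(I+A_{S+\theta\Delta})^{-1}A_\Delta\}$. Its modulus is at most $2\kappa$ times the trace norm of $Q^{-1}A_\Delta Q^{-1}$. Factorizing $\Delta=N^{1/2}\Delta'N^{1/2}$, we bound that trace norm by
\[
\varepsilon\tr\{A_N(I+A_N)^{-1}\}\le\varepsilon\sum_j\min(1,C\|N\|j^{-1/\beta})\le C\varepsilon\|N\|^\beta.\qedhere
\]
\end{proof}

In particular, the exponential factor in \eqref{eq:phi} has modulus between two positive constants on any family of $\kappa$-stable matrices. We need two such families.

\begin{lemma}\label{lem:imag}
There is $\eta>0$ with the following property. If $\Theta$ is real symmetric and $\Delta$ is $\eta$-small for $|\Theta|=(\Theta^2)^{1/2}$, then $i\Theta+\Delta\in\cU$ and
\[
|\phi(i\Theta+\Delta)|\le C\exp(-c\|\Theta\|^\beta).
\]
\end{lemma}

\begin{proof}
Put $N=|\Theta|$ and $e=\sup_{\|v\|_N\le1}|q_{i\Theta}(x,v)|$. Testing with $v=x$ and taking real parts gives $\cE(x,x)\le e\|x\|_N$. Next test with $v=\operatorname{sgn}(\Theta)x$. By (A1), $\cE(v,v)\le C\cE(x,x)$ and $\|v\|_N\le C\|x\|_N$, so
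\[
\int x^*Nx\,dt\le Ce\|x\|_N+C\cE(x,x).
\]
Together these give $\|x\|_N\le Ce$. Thus $i\Theta$ is $C$-stable for $N$, uniformly in $\Theta$.

Let $n$ be a unit eigenvector of $\Theta$ with eigenvalue $\pm\|\Theta\|$. The min-max principle on the subspace $V_0n$ shows that the $j$th eigenvalue of the self-adjoint operator $\pm A_\Theta$ is at least $c\|\Theta\|j^{-1/\beta}$. Hence $\log|D(i\Theta)|\ge c\|\Theta\|^\beta-C$. Lemma \ref{lem:pert} now gives the bound if $\eta$ is small. The hypothesis is preserved when $\Theta$ and $\Delta$ are multiplied by $\theta\in[0,1]$, so $i\Theta+\Delta\in\cU$.
\end{proof}

\begin{lemma}\label{lem:wedge}
Fix $\delta\in(0,1)$ and $M>0$. For orthonormal $m,n\in\R^2$, let
\[
\Omega(m)=\{\nu\in\mathbb C:\ |\nu|\le M,\ \text{and either }|\nu|\le(1-\delta)\mu(m)\text{ or }|\arg\nu|\ge\delta\}.
\]
Suppose that $|\arg s|\le\pi-\delta$, that $\nu\in\Omega(m)$, that $|\nu|\le\varepsilon|s|$, and that $\Delta$ is $\varepsilon$-small for $N=|s|nn^\top+|\nu|mm^\top$. If $\varepsilon$ is below a threshold depending on $\delta$ and $M$, then $S=s\,nn^\top-\nu\,mm^\top+\Delta$ lies in $\cU$. Moreover, uniformly as $|s|\to\infty$,
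\[
\log|\phi(S)|=-\tfrac12L(n)\Re s^\beta+O(\varepsilon|s|^\beta)+o(|s|^\beta).
\]
\end{lemma}

\begin{proof}
(i) Let $\Delta=0$. We claim that $S$ is uniformly stable for $N$ when $\varepsilon$ is small. If not, there is a sequence of such matrices with $|\nu|/|s|\to0$, and of vectors $x$ with $\|x\|_N=1$ and $\sup_{\|v\|_N\le1}|q_S(x,v)|\to0$. Testing with $v=e^{i(\arg s)/2}x$ and taking real parts gives
\[
\sin(\delta/2)\le2|\nu|\,\|x_m\|^2+o(1).
\]
Pass to a subsequence along which $\nu\to\nu_*$, $m\to m_*$, and $x\to x_*$ weakly in $V$, hence strongly in $L^2$. The last display shows that $\nu_*\ne0$ and $x_*\ne0$. Therefore $|s|\to\infty$. Since $|s|\|x_n\|^2\le1$, we have $x_*=gm_*$ for some $g\in V_0$.

Now test with $v=gm$, whose $N$-norm stays bounded. In the limit, $\cE(x_*,x_*)=\nu_*\|x_*\|^2$. So $\nu_*$ is real and at least $\mu(m_*)$. This is impossible, because $\nu_*\in\Omega(m_*)$.

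(ii) The hypotheses are preserved when $\nu$ is multiplied by $\theta\in[0,1]$. Along this path $(I+A_S)^{-1}$ is bounded, and the trace norm of $A_{\nu mm^\top}$ is at most $CM$. Hence $\log|D(S)|=\log|D(snn^\top)|+O(1)$. The main term is the real part of \eqref{eq:weyl}, and Lemma \ref{lem:pert} accounts for $\Delta$. Finally, the hypotheses are preserved when $s,\nu,\Delta$ are all multiplied by $\theta\in(0,1]$, so $S\in\cU$.
\end{proof}

\section{Computing the law of $\rho$}\label{sec:law}

Our first theorem needs neither Gaussianity nor independence. Define
\begin{equation}\label{eq:Pi}
S_{x,y}=\begin{pmatrix}x&-1\\-1&y\end{pmatrix},\qquad
\Pi(x,y)=\frac12+\frac1{2\pi i}\int_0^\infty\bigl\{\phi(ivS_{x,y})-\phi(-ivS_{x,y})\bigr\}\frac{dv}v,
\end{equation}
and
\[
\Psi(z)=\int_{-\infty}^\infty\Pi(ze^u,ze^{-u})\,du,\qquad0<z<1 .
\]

\begin{theorem}\label{thm:law}
Suppose that $0<Y_{11}Y_{22}<\infty$ almost surely. For $0\le r<1$,
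\begin{equation}\label{eq:J}
J(r):=E(\rho-r)^+=\frac1\pi\int_r^1\frac{z\,\Psi(z)}{\sqrt{z^2-r^2}}\,dz .
\end{equation}
Thus the law of $\rho$ on $(0,1)$ is $J''$. The negative values are obtained by changing the sign of $X_2$.
\end{theorem}

\begin{proof}
By the inversion formula of Gil-Pelaez \cite{gp},
\[
\Pi(x,y)=P(2Y_{12}>xY_{11}+yY_{22})+\tfrac12P(2Y_{12}=xY_{11}+yY_{22}).
\]
Write $e^uY_{11}+e^{-u}Y_{22}=2\sqrt{Y_{11}Y_{22}}\cosh(u-u_0)$. The set of $u$ with $\rho>z\cosh(u-u_0)$ has length $2\arcosh(\rho/z)$ if $\rho>z$, and is otherwise empty. Equality holds for at most two values of $u$. Hence $\Psi(z)=2E[\arcosh(\rho/z);\,\rho>z]$. It remains to apply Tonelli's theorem and the identity
\[
\int_r^\rho\frac{2z\arcosh(\rho/z)}{\sqrt{z^2-r^2}}\,dz=\pi(\rho-r),\qquad\rho\ge r .
\]
Both sides vanish at $\rho=r$ and have derivative $\pi$ in $\rho$.
\end{proof}

From now on we assume (A1) and (A2). We shall use the two-constants theorem \cite[Section 4.3]{ransford} in the following form. Suppose that a subharmonic function is at most $\varepsilon\ge0$ on a bounded domain, and at most $-d<0$ on a part of the boundary. If that part has harmonic measure $\omega$ at a point, then the function is at most $\varepsilon-\omega d$ at that point.

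\begin{theorem}\label{thm:analytic}
The correlation $\rho$ has a density $f$ which is infinitely differentiable on $\R$ and real-analytic on $(-1,1)$.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem:imag}, the characteristic function of $Y$ decays faster than any power. All its derivatives are bounded, so by Landau's interpolation inequality they also decay faster than any power. Thus $(Y_{11},Y_{12},Y_{22})$ has a density $p$ in the Schwartz class, and
\[
f(r)=\int_0^\infty\!\!\int_0^\infty p(x,r\sqrt{xy},y)\sqrt{xy}\,dx\,dy
\]
is infinitely differentiable.

(ii) Replace a real $S_{x,y}$ in \eqref{eq:Pi} by $S_{x,y}+\Delta$, where $\Delta$ is $\eta$-small for $|S_{x,y}|$. By Lemma \ref{lem:imag} and the holomorphy of $\phi$ near $0$, the integral is holomorphic in $\Delta$. It is also bounded uniformly in $x$ and $y$, because $dv/v$ is scale invariant. In particular $\Pi$ is real-analytic where $xy\neq1$.

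Choose $x_0>0$ so that $\Pi$ is holomorphic near the bidisc $|x|,|y|\le x_0$. With $w=z^2$,
\begin{equation}\label{eq:split}
\Psi=\int_{x_0}^\infty\Pi\Bigl(x,\frac wx\Bigr)\frac{dx}x+\int_{x_0}^\infty\Pi\Bigl(\frac wy,y\Bigr)\frac{dy}y+\int_{w/x_0}^{x_0}\Pi\Bigl(x,\frac wx\Bigr)\frac{dx}x .
\end{equation}
Fix $w_0<1$. For $x\ge x_0$ and $0\le w\le w_0$, the matrix $S_{x,w/x}$ has determinant $w-1$ and norm at most $Cx$. Hence $|S_{x,w/x}|\ge(c/x)I$. It follows that $w\mapsto\Pi(x,w/x)$ is holomorphic and bounded in a complex neighbourhood of $[0,w_0]$, uniformly in $x\ge x_0$.

On $[0,w_0]$ itself, $\Pi(x,w/x)\le P(4Y_{22}>x^2Y_{11})\le Cx^{-2}$. Here we used that $Y_{11}$ has all negative moments, by \eqref{eq:weyl}. The two-constants theorem gives a bound $Cx^{-c}$ in a smaller neighbourhood. So the first integral in \eqref{eq:split} is analytic in $w\in[0,1)$, and likewise the second.

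The third integral is analytic in $w\in(0,1)$. For small $w$, expand $\Pi$ in its power series. The monomial $x^iy^j$ contributes $(x_0^{i-j}w^j-x_0^{j-i}w^i)/(i-j)$ if $i\ne j$, and $w^j\log(x_0^2/w)$ if $i=j$. We conclude that $\Psi$ is analytic on $(0,1)$, and that for small $w>0$
\[
\Psi=\psi_0(w)+\psi_1(w)\log w,
\]
with $\psi_0,\psi_1$ holomorphic near $0$.

(iii) For $r<z_1<1$, write \eqref{eq:J} as
\[
\pi J(r)=\int_{z_1}^1\frac{z\Psi(z)\,dz}{\sqrt{z^2-r^2}}+\int_0^{\sqrt{z_1^2-r^2}}\Psi\bigl(\sqrt{r^2+v^2}\bigr)\,dv .
\]
Both terms are analytic in $r\in(0,z_1)$. To treat $r\downarrow0$, take $z_1$ small. Up to functions holomorphic near $r=0$, the right side is
\[
\frac12\int_{-z_1}^{z_1}\psi_1(r^2+v^2)\{\log(v+ir)+\log(v-ir)\}\,dv .
\]
For $r>0$ we may move the first term to the upper half of the circle $|v|=z_1$, and the second to the lower half. The resulting integrals are holomorphic near $r=0$.

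So $f=J''$ is analytic on $(0,1)$, and its restriction there extends holomorphically across $0$. The same is true on $(-1,0)$. By (i) the two extensions have the same Taylor series at $0$.
\end{proof}

We turn to the endpoints. Let
\[
F(\alpha)=f(\cos\alpha)\sin\alpha,
\]
which on $[0,\pi]$ is the density of $\arccos\rho$. Put $\theta_*=\pi/(4\beta+2)$, and fix $\theta_1$ with $\theta_*<\theta_1<\min(\pi/2,\pi/(4\beta))$. We do not claim that $F$ itself continues to a wide sector at $0$. The next result shows that it does so up to a term which will be negligible.

\begin{proposition}\label{prop:split}
There is $\theta_0\in(0,\theta_*)$ with the following property. For all $\varepsilon,R>0$ there are $\alpha_0>0$ and a decomposition $F=F_0+F_1$ on $(0,\alpha_0]$ such that $F_0$ and $F_1$ are holomorphic and satisfy
\begin{align*}
|F_0(\alpha)|&\le\exp\{-(b_+-\varepsilon)\Re\alpha^{-2\beta}\},&&0<|\alpha|\le\alpha_0,\quad|\arg\alpha|\le\theta_1,\\
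|F_1(\alpha)|&\le\exp\{-R|\alpha|^{-2\beta}\},&&0<|\alpha|\le\alpha_0,\quad|\arg\alpha|\le\theta_0 .
\end{align*}
\end{proposition}

\begin{proof}
(i) Let $z=(t^2-1)/(t^2+1)$ with $t>1$, and put
\[
\tau=t\cosh u,\quad n=\frac{(e^{u/2},-e^{-u/2})}{\sqrt{2\cosh u}},\quad m=\frac{(e^{-u/2},e^{u/2})}{\sqrt{2\cosh u}},\quad m'=m+n\sinh u .
\]
The vectors $m,n$ are orthonormal, do not depend on $t$, and satisfy $m_1m_2=1/(2\cosh u)$. Direct multiplication shows that
\begin{equation}\label{eq:frame}
\tfrac12(t+t^{-1})\,\tau\,S_{ze^u,\,ze^{-u}}=\tau^2nn^\top-m'm'^\top .
\end{equation}
For complex $t$ with $|t|\ge1$, the matrix $m'm'^\top-mm^\top$ is $(2/|t|)$-small for $|\tau|^2nn^\top+mm^\top$, because $|\sinh u|\le|\tau|/|t|$. We also put
\[
b(u)=\tfrac12L(n)\mu(m)^\beta(2\cosh u)^{2\beta}.
\]
This function has minimum $b_+$ and grows exponentially in $|u|$.

(ii) For real $t$, \eqref{eq:Pi} and \eqref{eq:frame} give
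\begin{equation}\label{eq:contour}
\Pi(ze^u,ze^{-u})=\frac1{2\pi i}\int\phi\bigl(\nu\tau^2nn^\top-\nu m'm'^\top\bigr)\frac{d\nu}\nu,
\end{equation}
where the path runs up the imaginary axis and passes to the right of $0$. Take $\delta$ small and $M>\max\mu$. When $t$ is large, Lemma \ref{lem:wedge} applies for all $u$ and all $\nu\in\Omega(m)$ with $\Re\nu\ge0$, with $s=\nu\tau^2$. We may therefore replace the path by the union of two parts.
\begin{itemize}
\item $\Gamma_0$ consists of the arc $|\nu|=(1-\delta)\mu(m)$, $|\arg\nu|\le\delta$, and the two radial segments which join its ends to $Me^{\pm i\delta}$.
\item $\Gamma_1$ consists of the two arcs of $|\nu|=M$ from $Me^{\pm i\delta}$ to $\pm iM$, and the two imaginary half-lines beyond $\pm iM$.
\end{itemize}
Let $\Pi_0$ and $\Pi_1$ be the corresponding parts of \eqref{eq:contour}. We continue them in $t$, keeping the paths fixed.

Fix $\theta_1'$ with $\theta_1<\theta_1'<\min(\pi/2,\pi/(4\beta))$. On $\Gamma_0$ we have $|\arg s|\le\delta+2|\arg t|$ and $|\nu|\ge(1-\delta)\mu(m)$. By Lemma \ref{lem:wedge}, $\Pi_0$ is holomorphic for large $|t|$ with $|\arg t|\le\theta_1'$, and
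\[
|\Pi_0|\le C\exp\{-(1-\varepsilon_1)\,b(u)\Re(t/2)^{2\beta}\}.
\]
Here $\varepsilon_1$ is as small as we please, provided that $\delta$ is small and then $|t|$ is large.

Choose $\theta_0'$ with $0<\theta_0'<\min(\eta/4,\theta_*)$ and $\beta(\pi/2+2\theta_0')<\pi/2$. It does not depend on $\delta$ or $M$. Let $|\arg t|\le\theta_0'$ and let $|t|$ be large. On the arcs of $\Gamma_1$, Lemma \ref{lem:wedge} applies and $\Re s^\beta\ge cM^\beta|\tau|^{2\beta}$. On the half-lines $\nu=iv$, Lemma \ref{lem:imag} applies with $\Theta=v(|\tau|^2nn^\top-mm^\top)$, since the remainder is $(2\theta_0'+2/|t|)$-small for $|\Theta|$. So $\Pi_1$ is holomorphic there, and
\[
|\Pi_1|\le C\exp\{-cM^\beta|\tau|^{2\beta}\},
\]
with $c$ independent of $\delta$ and $M$.

(iii) Integrate over $u$ to obtain $\Psi=\Psi_0+\Psi_1$, and regard these as functions of $y=1-z^2$. Since $t=2y^{-1/2}(1+O(y))$, for small $y$ we have
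\[
|\Psi_0|\le C\exp\{-(b_+-\varepsilon/2)\Re y^{-\beta}\},\qquad|\Psi_1|\le C\exp\{-2R|y|^{-\beta}\},
\]
once $\delta$ is small and $M$ is large. These bounds hold in closed subsectors of $|\arg y|<2\theta_1'$ and $|\arg y|<2\theta_0'$ respectively. With $y=1-r^2$, formula \eqref{eq:J} reads
\begin{equation}\label{eq:Jy}
J=\frac{\sqrt y}{2\pi}\int_0^1\frac{\Psi(vy)}{\sqrt{1-v}}\,dv .
\end{equation}
This operation preserves the sectors and the bounds. Finally, put $y=\sin^2\alpha$ and $\theta_0=\theta_0'/2$, and differentiate twice in $r=\cos\alpha$. We use Cauchy's estimates on discs whose radius is a small multiple of $|\alpha|$. The powers of $|\alpha|$ and the constants are absorbed by reducing $\alpha_0$.
\end{proof}

\begin{theorem}\label{thm:tail}
As $r\uparrow1$, $\ \log P(\pm\rho>r)\sim-b_\pm(1-r^2)^{-\beta}$.
\end{theorem}

\begin{proof}
It suffices to treat the sign $+$. The upper bound follows by integrating the bounds of Proposition \ref{prop:split} over real $\alpha$.

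For the lower bound, keep the notation of that proof, with $z=r$ and with $u$ chosen so that $b(u)=b_+$. By \eqref{eq:frame} and the proof of Theorem \ref{thm:law},
\[
P(\rho>r)\ge P(\|Z_{m'}\|>\tau\|Z_n\|).
\]
Choose $g$ with $\cE(gm,gm)=1$ and $\|g\|^2=1/\mu(m)$. We can write $Z=\xi gm+Z'$, where $\xi$ is normal with variance $1$ and is independent of $Z'$. Then $Z_n=Z'_n$ and $Z_{m'}=\xi g+Z'_{m'}$.

If $\xi$ has the sign of $\int gZ'_{m'}\,dt$, then $\|Z_{m'}\|\ge|\xi|\mu(m)^{-1/2}$. For each $\varepsilon>0$, both tails of $\xi$ beyond $x\ge0$ have probability at least $c_\varepsilon e^{-(1+\varepsilon)x^2/2}$. Conditioning on $Z'$, we obtain
\[
P(\rho>r)\ge c_\varepsilon\,\phi\bigl((1+\varepsilon)\mu(m)\tau^2nn^\top\bigr).
\]
By \eqref{eq:weyl} and \eqref{eq:phi}, the logarithm of the right side is asymptotic to $-(1+\varepsilon)^\beta b_+(t/2)^{2\beta}$. Since $t/2\sim(1-r^2)^{-1/2}$, the result follows.
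\end{proof}

\begin{remark}
For the diffusions \eqref{eq:sde}, Theorem \ref{thm:tail} and Laplace's method give
\[
\log E|\rho|^k\sim-\tfrac32(b^2k)^{1/3}.
\]
Neither the starting point nor the drift $a$ enters $b_\pm$.
\end{remark}

\section{Asymptotics of $\hat f_k$ as $k\to\infty$}\label{sec:rate}

We come to the main result. Norms are taken on $[-1,1]$.

\begin{theorem}\label{thm:rate}
Assume (A1) and (A2), let $b$ be given by \eqref{eq:b}, and put
\[
\gamma=\frac{2\beta}{2\beta+1},\qquad\Lambda=\frac{(2\beta b)^{1-\gamma}}\gamma\cos\frac{\pi\gamma}2 .
\]
For every $1\le q\le\infty$,
\[
\lim_{k\to\infty}k^{-\gamma}\log\|f-\hat f_k\|_q=\lim_{k\to\infty}k^{-\gamma}\log\inf_{\deg P\le k}\|f-P\|_q=-\Lambda .
\]
In partic, for every diffusion of Proposition \ref{prop:sde},
\[
\|f-\hat f_k\|_q=\exp\{-(1+o(1))\sqrt{2bk}\,\}.
\]
\end{theorem}

\begin{proof}
Changing the sign of $X_2$ if necessary, we assume that $b=b_+$. It suffices to prove the upper bound for $\|f-\hat f_k\|_\infty$ and the lower bound for $\inf\|f-P\|_1$.

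\medskip\noindent
(i) \emph{The choice of rays.} Let $\Lambda_0=(2\beta b)^{1-\gamma}/\gamma$, so that
\[
\min_{x>0}(bx^{-2\beta}+kx)=\Lambda_0k^\gamma,
\]
with the minimum at $x_k=(2\beta b/k)^{1-\gamma}$. For a small $\delta_1>0$, consider the sector $\mathcal S=\{-\delta_1<\arg\xi<\pi/2+\delta_1\}$. On it define
\[
h(\xi)=-\Lambda_0\Re(-i\xi)^\gamma,\qquad\theta(\xi)=\frac{\pi/2-\arg\xi}{2\beta+1}.
\]
The function $h$ is harmonic, with $h(1)=-\Lambda$ and $h(i)=-\Lambda_0$. Also $\theta(1)=\theta_*$.

We take $\delta_1$ so small that, for $\xi\in\mathcal S$, we have $|\theta(\xi)|\le\theta_1$, and $\Im(\xi\alpha)>0$ whenever $\arg\alpha$ lies between $\theta_*$ and $\theta(\xi)$. On the ray $\arg\alpha=\theta(\xi)$, both $\alpha^{-2\beta}$ and $-i\xi\alpha$ have argument $\gamma(\arg\xi-\pi/2)$. Hence, on that ray,
\begin{equation}\label{eq:ray}
\Re(-b\alpha^{-2\beta}+i\xi\alpha)\le h(\xi).
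\end{equation}

\medskip\noindent
(ii) \emph{Upper bound.} Let $c_k=\int_0^\pi F(\alpha)e^{ik\alpha}d\alpha$. Apply Proposition \ref{prop:split} at $0$, and apply it to $-\rho$ at $\pi$. By Theorem \ref{thm:analytic} we can lift the segment $[\alpha_0,\pi-\alpha_0]$ to a fixed positive height. Near $0$ we integrate $F_0$ along the ray of angle $\theta_*$ and $F_1$ along the ray of angle $\theta_0$, joining these to the lifted segment by arcs of $|\alpha|=\alpha_0$. We use the reflected paths near $\pi$.

The arcs and the lifted segment contribute $O(e^{-ck})$. The integral of $F_1$ is $O(e^{-R'k^\gamma})$, where $R'\to\infty$ as $R\to\infty$, because $\theta_0$ is fixed. The integral of $F_0$ is controlled by \eqref{eq:ray}, with $b-\varepsilon$ in place of $b$. The endpoint $\pi$ gives no more, as $b_-\ge b$. Since $\varepsilon$ and $R$ are arbitrary,
\[
\limsup_{k\to\infty}k^{-\gamma}\log|c_k|\le-\Lambda.
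\]

The sine series of $F$ gives
\[
f(\cos\alpha)=\frac2\pi\sum_{j\ge1}(\Im c_j)\frac{\sin j\alpha}{\sin\alpha}.
\]
The ratio $\sin j\alpha/\sin\alpha$ is a polynomial of degree $j-1$ in $\cos\alpha$, bounded by $j$. Truncation therefore gives a polynomial $P$ of degree at most $k$ with $\|f-P\|_\infty\le\exp\{-(\Lambda-o(1))k^\gamma\}$. The projection $f\mapsto\hat f_k$ fixes $P$, and its norm on $L^\infty$ is at most $\sum_{j\le k}(2j+1)=(k+1)^2$. This proves the upper bound.

\medskip\noindent
(iii) \emph{Lower bound: an auxiliary transform.} Suppose that for some $d>0$ and infinitely many $k$ there is a polynomial $P$ of degree at most $k$ with
\begin{equation}\label{eq:contra}
\|f-P\|_1\le\exp\{-(\Lambda+3d)k^\gamma\}.
\end{equation}
We restrict $k$ to this sequence. Take the decomposition of Proposition \ref{prop:split}, with $\varepsilon$ and $R$ to be chosen last. Put $\chi(\alpha)=\exp(-k^{3/4}\alpha^2)$, and note that $\gamma<3/4$. Define the entire function
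\[
A(\xi)=\int_0^{\alpha_0e^{i\theta_*}}F_0(\alpha)\chi(\alpha)e^{i\xi\alpha}\,d\alpha .
\]
For $\xi=k\zeta$, with $\zeta$ in a compact subset of $\mathcal S$, rotate the path to the angle $\theta(\zeta)$. The connecting arc contributes $O(e^{-ck})$. On the ray, $|\chi(\alpha)|\le e^{o(k)|\alpha|}$. So \eqref{eq:ray} gives, for large $k$,
\begin{equation}\label{eq:Aupper}
k^{-\gamma}\log|A(k\zeta)|\le h(\zeta)+\varepsilon',
\end{equation}
where $\varepsilon'\to0$ as $\varepsilon\to0$, for each fixed compact set.

Regard $F(\alpha)=f(\cos\alpha)\sin\alpha$ as an odd periodic function on $\R$. For $\xi\in[k,2k]$ and for $\xi=ik$, we have
\begin{equation}\label{eq:Areal}
A(\xi)=\int_0^\infty F(\alpha)\chi(\alpha)e^{i\xi\alpha}\,d\alpha+O(e^{-R'k^\gamma}),
\end{equation}
where again $R'\to\infty$ with $R$. Indeed, the half-line $\alpha\ge\alpha_0$ and the arcs of $|\alpha|=\alpha_0$ in the first quadrant contribute $O(\exp(-ck^{3/4}))$. The term $F_1$ is estimated on the ray of angle $\theta_0$ when $\xi$ is real, and on the real axis when $\xi=ik$.

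We fix $R$ so that $R'>\Lambda_0+3d$. The integral in \eqref{eq:Areal} at $\xi=ik$ is at least $\chi(x_k)e^{-kx_k}P(\arccos\rho<x_k)$, up to an error $O(e^{-\pi k})$. By Theorem \ref{thm:tail},
\begin{equation}\label{eq:Alower}
k^{-\gamma}\log|A(ik)|\ge h(i)-o(1).
\end{equation}

\medskip\noindent
(iv) \emph{Lower bound: the contradiction.} Choose $\varrho\in(0,\frac13)$ so small that the closed disc with diameter $[1+\varrho,1+3\varrho]$ lies in $\mathcal S$, and $h\ge-\Lambda-d$ on that diameter.

The function $P(\cos\alpha)\sin\alpha$ is a trigonometric polynomial of degree at most $k+1$, with bounded coefficients. For real $\xi\ge(1+\varrho)k$, its integral over $\R$ against $\chi(\alpha)e^{i\xi\alpha}$ is therefore $O(\exp(-ck^{5/4}))$. By \eqref{eq:contra}, the same integral of $F$ is $O(\exp\{-(\Lambda+3d)k^\gamma\})$. As $F$ is odd, this bounds the imaginary part of the integral in \eqref{eq:Areal}. Consequently the entire function
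\[
H(\zeta)=A(k\zeta)-\overline{A(k\bar\zeta)}
\]
satisfies $k^{-\gamma}\log|H|\le h-d$ on the diameter, for large $k$.

In the open lower half of the disc we have $h(\bar\zeta)<h(\zeta)$. So \eqref{eq:Aupper} gives $k^{-\gamma}\log|H|\le h+2\varepsilon'$ there. Fix a closed disc $\mathcal D$ inside this half-disc. By the two-constants theorem, there is $d_1>0$, independent of $\varepsilon$ and $k$, such that $k^{-\gamma}\log|H|\le h-d_1+2\varepsilon'$ on $\mathcal D$. Reducing $d_1$, we also have $h(\bar\zeta)\le h(\zeta)-d_1$ on $\mathcal D$. Since $A(k\zeta)=H(\zeta)+\overline{A(k\bar\zeta)}$, it follows that
\[
k^{-\gamma}\log|A(k\zeta)|\le h(\zeta)-d_1+3\varepsilon'\qquad(\zeta\in\mathcal D).
\]

Now fix a relatively compact subdomain of $\mathcal S$ containing $\mathcal D$ and $i$. Apply the two-constants theorem on the complement of $\mathcal D$ in this subdomain, using \eqref{eq:Aupper}. We obtain
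\[
k^{-\gamma}\log|A(ik)|\le h(i)-d_2+3\varepsilon',
\]
with $d_2>0$ independent of $\varepsilon$ and $k$. For small $\varepsilon$ this contradicts \eqref{eq:Alower}.
\end{proof}

\begin{remark}
Assumption (A1) requires the two paths to have the same degree of smoothness. For a pair such as a Wiener process and an independent integrated Wiener process, Theorem \ref{thm:law} still gives the law of $\rho$, but we have not determined the rate of convergence of $\hat f_k$.
\end{remark}

\section{Examples}

For two independent copies of one process, $L$ is constant and $\mu=1/\lambda_1$. Then \eqref{eq:b} reduces to
\begin{equation}\label{eq:iid}
b_+=b_-=2^{2\beta-1}L\lambda_1^{-\beta}.
\end{equation}

\subsection{Brownian motion}

Take $T=1$. Here $L=1$ and $\mu=\pi^2$, so $b=\pi$. By Proposition \ref{prop:sde}, the value is unchanged if bounded deterministic drifts are added. Without drift we can find the factor in front of the exponential as well.

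\begin{theorem}\label{thm:wiener}
Let $X_1,X_2$ be independent Wiener processes, and put $\omega_k=\sqrt{2\pi k}$. As $k\to\infty$ through even integers,
\[
E\,P_k(\rho)=\frac{8\sqrt{2k}}\pi\,e^{-\omega_k}\bigl\{\sin(\omega_k-\pi/4)+o(1)\bigr\}.
\]
Consequently
\[
\|f-\hat f_k\|_2^2\sim\frac{8\sqrt2}{\pi^{5/2}}\,k^{5/2}e^{-2\omega_k}\,(2-\sin2\omega_k-\cos2\omega_k).
\]
\end{theorem}

\begin{proof}
(i) By rotation invariance, $\Pi(ze^u,ze^{-u})=G(\tau)$, where now
\[
G(\tau)=P(Y_{22}>\tau^2Y_{11}),\qquad\tau-\tau^{-1}=\frac{2z\cosh u}{\sqrt{1-z^2}},\quad\tau>1 .
\]
Each $Y_{ii}$ has the Cram\'er-von Mises law, for which $Ee^{-\theta^2Y_{ii}/2}=(\theta/\sinh\theta)^{1/2}$. Smirnov's formula \cite{smirnov} states that
\[
P(Y_{22}>x)=\frac2\pi\sum_{j\ge1}(-1)^{j+1}\int_{(2j-1)\pi}^{2j\pi}\frac{e^{-x\theta^2/2}\,d\theta}{\sqrt{\theta|\sin\theta|}} .
\]
Putting $x=\tau^2Y_{11}$ and taking expectations,
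\[
G(\tau)=\frac{2\sqrt\tau}\pi\sum_{j\ge1}(-1)^{j+1}\int_{(2j-1)\pi}^{2j\pi}\frac{d\theta}{\sqrt{|\sin\theta|\sinh\tau\theta}} .
\]
This is holomorphic in $\Re\tau>0$. Watson's lemma at $\theta=\pi$ gives $G(\tau)\sim4\pi^{-1/2}e^{-\pi\tau/2}$ in closed subsectors.

With $y=1-z^2$ we have $\tau=2y^{-1/2}(1+O(y))\cosh u$. We apply Laplace's method at $u=0$, then Watson's lemma at $v=1$ in \eqref{eq:Jy}, and then differentiate twice. As $y\to0$ in closed subsectors of $|\arg y|<\pi$, this gives in turn
\[
\Psi\sim4\sqrt{2/\pi}\,y^{1/4}e^{-\pi/\sqrt y},\qquad J\sim4\pi^{-3/2}y\,e^{-\pi/\sqrt y},\qquad f\sim4\sqrt\pi\,y^{-2}e^{-\pi/\sqrt y}.
\]
For real $y$ the last relation is the end law of \cite[Theorem 3]{pillai}. Thus $F(\alpha)\sim4\sqrt\pi\,\alpha^{-3}e^{-\pi/\alpha}$ as $\alpha\to0$ with $|\arg\alpha|\le\pi/3$.

(ii) Stieltjes' representation \cite[Section 4.8]{szego} is
\[
P_k(\cos\alpha)=\frac2\pi\Im\{e^{i(k+1)\alpha}I_k(\alpha)\},\qquad I_k(\alpha)=\int_0^1\frac{v^k\,dv}{\sqrt{(1-v)(1-ve^{2i\alpha})}} .
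\]
For $\Im\alpha\ge0$ we have $|1-ve^{2i\alpha}|\ge\frac12|1-e^{2i\alpha}|$. So $I_k$ is bounded by a constant times the modulus of $\sqrt{\pi/k}\,(1-e^{2i\alpha})^{-1/2}$. It is asymptotic to this expression when $k|1-e^{2i\alpha}|\to\infty$.

Deform $\int_0^\pi Fe^{i(k+1)\alpha}I_k\,d\alpha$ as in the proof of Theorem \ref{thm:rate}, using the ray of angle $\pi/4$. For even $k$, the two endpoints contribute equal imaginary parts. On the ray put $\alpha=\alpha_*x$, with $\alpha_*=\sqrt{\pi/k}\,e^{i\pi/4}$. Then
\[
-\pi/\alpha+ik\alpha=-\ell(x+x^{-1}),\qquad\ell=\sqrt{\pi k}\,e^{-i\pi/4}.
\]
By Laplace's method at $x=1$, the integral along the ray is asymptotic to
\[
4\sqrt\pi\,\alpha_*^{-2}\sqrt{\frac\pi k}\,(-2i\alpha_*)^{-1/2}\sqrt{\frac\pi\ell}\,e^{-2\ell}=2\sqrt{2k}\,e^{-\omega_k}e^{i(\omega_k-\pi/4)} .
\]
Multiplying the imaginary part by $4/\pi$ gives the first assertion.

(iii) The odd coefficients vanish, and $\|f-\hat f_k\|_2^2=\sum_{j>k}(j+\frac12)(EP_j(\rho))^2$. With the variable $\omega=\omega_j$, this is asymptotic to the integral
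\[
\frac{64}{\pi^2}\,k^2\sqrt{\frac{2k}\pi}\int_{\omega_k}^\infty e^{-2\omega}\sin^2(\omega-\pi/4)\,d\omega .
\]
The last integral equals $\frac18e^{-2\omega_k}(2-\sin2\omega_k-\cos2\omega_k)$, and the bracket is at least $2-\sqrt2$.
\end{proof}

\subsection{Ornstein-Uhlenbeck processes}

Let $dX_i=-r_iX_i\,dt+dW_i$ with independent $W_1,W_2$. The rates need not be equal. Then $L=T$, and $b_+=b_-=\min_mT\sqrt{\mu(m)}/(2|m_1m_2|)$, where
\[
\mu(m)=\min_g\int_0^T\bigl\{m_1^2(\dot g+r_1g)^2+m_2^2(\dot g+r_2g)^2\bigr\}\,dt
\]
and $g$ ranges over the class in Proposition \ref{prop:sde}. For equal rates, the case of \cite{erz}, $\mu$ is constant and $b=T\sqrt\mu$.

\subsection{Brownian bridge}

The drift of a bridge is unbounded, but (A1) and (A2) can be checked directly. On $[0,1]$, the covariance of the bridge minus its time average has eigenvalues $(2\pi j)^{-2}$, each of multiplicity two. Thus $\beta=\frac12$ and $L=1$, and \eqref{eq:iid} gives $b=2\pi$. The error is $\exp\{-(2+o(1))\sqrt{\pi k}\}$, so asymptotically half as many moments are needed as for Brownian motion.

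\subsection{Correlated Brownian motion}

Let $T=1$ and let the two Brownian motions have correlation $c\in(-1,1)$. Then
\[
L(m^\perp)^2=1-2cm_1m_2,\qquad\mu(m)=\pi^2\,\frac{1-2cm_1m_2}{1-c^2}.
\]
The minima in \eqref{eq:b} occur at $m_1m_2=\pm\frac12$, and
\[
b_\pm=\pi\sqrt{\frac{1\mp c}{1\pm c}},\qquad b=\pi\sqrt{\frac{1-|c|}{1+|c|}} .
\]
The fit in \cite{erz} was found to be harder at $c=\frac12$, and slow convergence was suggested there as one possible cause. Theorem \ref{thm:rate} confirms that the convergence is slower. The same accuracy asymptotically requires $\sqrt3$ times as many moments as at $c=0$.

\subsection{Fractional and integrated Brownian motion}

For fractional Brownian motion with Hurst index $H$, the eigenvalues are asymptotic to a constant times $j^{-(2H+1)}$ \cite{bronski}. Subtracting the time average does not change this. For two independent copies, Theorem \ref{thm:rate} therefore holds with $\gamma=2/(2H+3)$ and with $b$ given by \eqref{eq:iid}. For two independent integrated Wiener processes, $\lambda_j\sim(T/\pi j)^4$, so that $\beta=\frac14$ and $\gamma=\frac13$.

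\begin{thebibliography}{99}

\bibitem{am}
F.~V. Atkinson and A.~B. Mingarelli.
\newblock Asymptotics of the number of zeros and of the eigenvalues of general weighted Sturm-Liouville problems.
\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 375/376:380--393, 1987.

\bibitem{bronski}
J.~C. Bronski.
\newblock Small ball constants and tight eigenvalue asymptotics for fractional Brownian motions.
\newblock {\em Journal of Theoretical Probability}, 16:87--100, 2003.

\bibitem{dev}
S.~Douissi, K.~Es-Sebaiy, and F.~G. Viens.
\newblock Asymptotics of Yule's nonsense correlation for Ornstein-Uhlenbeck paths: a Wiener chaos approach.
\newblock {\em Electronic Journal of Statistics}, 16, 2022.

\bibitem{ehv}
P.~A. Ernst, D.~Huang, and F.~G. Viens.
\newblock Yule's ``nonsense correlation'' for Gaussian random walks.
\newblock {\em Stochastic Processes and their Applications}, 162, 2023.

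\bibitem{erz}
P.~A. Ernst, L.~C.~G. Rogers, and Q.~Zhou.
\newblock Yule's ``nonsense correlation'' solved: Part II.
\newblock arXiv:1909.02546. Published as: Yule's ``nonsense correlation'': moments and density, {\em Bernoulli}, 31, 2025.

\bibitem{esw}
P.~A. Ernst, L.~A. Shepp, and A.~J. Wyner.
\newblock Yule's ``nonsense correlation'' solved!
\newblock {\em The Annals of Statistics}, 45(4):1789--1809, 2017.

\bibitem{gp}
J.~Gil-Pelaez.
\newblock Note on the inversion theorem.
\newblock {\em Biometrika}, 38:481--482, 1951.

\bibitem{gk}
I.~C. Gohberg and M.~G. Krein.
\newblock {\em Introduction to the Theory of Linear Nonselfadjoint Operators}.
\newblock American Mathematical Society, 1969.

\bibitem{miller}
G.~F. Miller.
\newblock On the convergence of the Chebyshev series for functions possessing a singularity in the range of representation.
\newblock {\em SIAM Journal on Numerical Analysis}, 3:390--409, 1966.

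\bibitem{phillips}
P.~C.~B. Phillips.
\newblock Understanding spurious regressions in econometrics.
\newblock {\em Journal of Econometrics}, 33(3):311--340, 1986.

\bibitem{pillai}
U.~Pillai.
\newblock Exact laws of Yule's nonsense correlation for two and three random walks.
\newblock arXiv:2612.27038, 2026.

\bibitem{ransford}
T.~Ransford.
\newblock {\em Potential Theory in the Complex Plane}.
\newblock Cambridge University Press, 1995.

\bibitem{smirnov}
N.~V. Smirnov.
\newblock Sur la distribution de $\omega^2$.
\newblock {\em Comptes Rendus de l'Acad\'emie des Sciences, Paris}, 202:449--452, 1936.

\bibitem{szego}
G.~Szeg\H{o}.
\newblock {\em Orthogonal Polynomials}.
\newblock American Mathematical Society, fourth edition, 1975.

\bibitem{yule}
G.~U. Yule.
\newblock Why do we sometimes get nonsense-correlations between time-series?
\newblock {\em Journal of the Royal Statistical Society}, 89(1):1--63, 1926.

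\end{thebibliography}
\end{document}
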